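\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[A short construction of the determining form for NLS]
{A short construction of the determining form for the damped driven
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jolly, Sadigov and Titi identified the trajectories on the global attractor of
the 1D damped, driven, nonlinear Schr\"odinger equation with the steady states
of an ordinary differential equation in $C_b^1(\R,P_mH^2)$, called a
determining form. We give a short proof of their theorem that uses no $H^2$
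energy functional. A single inequality for the difference of two solutions,
based on $H^1$ bounds alone, provides regularity, uniqueness and Lipschitz
dependence. Their estimate for the number of determining modes is also
recovered.
\end{abstract}

\maketitle

\section{Introduction}

The damped, driven, nonlinear Schr\"odinger equation (NLS), \eqref{NLS} below,
models waves in a nonlinear medium that absorbs energy and is pumped from
outside (see e.g.\ \cite{BD}). Ghidaglia \cite{Gh} constructed a weak attractor
for it, and Wang \cite{Wang} showed that this set is a global attractor $\A$ in
the strong sense. The damping has no smoothing effect in finite time.
Nevertheless, a trajectory on $\A$ can be recognized from finitely many of its
Fourier modes \cite{Goubet,HR}. In the terminology that goes back to \cite{FP},
these are \emph{determining modes}.

A \emph{determining form} is an ordinary differential equation, in a space of
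trajectories of these modes, which encodes the attractor. Determining forms were
introduced for the 2D Navier--Stokes equations in \cite{Form1,Form2}. The one in
\cite{Form2} uses the feedback control of \cite{AOT} to build a map $W$ that
restores a whole trajectory from its low modes. Jolly, Sadigov and Titi
\cite{JST} carried out this program for the NLS, and later followed a similar
scheme for the KdV equation \cite{JST2}. We know of no other proof of the theorem
of \cite{JST}.

The difficulty is to show that $W$ is well defined and Lipschitz. In \cite{JST}
the solution $w$ of the controlled equation is estimated successively in $L^2$,
$H^1$, $L^2$, $H^1$, $H^2$, $H^1$ and $H^2$, and two further functionals are then
used for differences of solutions. The heaviest step is the $H^2$ estimate, which
has two purposes. It bounds the time derivative $w_s$, as required for the
difference estimates. It is also fed back into the $H^1$ estimate, to make
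$\|w\|_\infty^2$ smaller than the feedback gain $\mu$. We remove this step by
three observations.
\begin{enumerate}
\item[(a)] The `reverse' Poincar\'e inequality for a difference of solutions
needs $w_s$ only in $H^{-1}$. It can therefore be proved right after the $H^1$
bound (Lemma \ref{reverse}).
\item[(b)] Applied to $w$ and a time translate of $w$, that inequality
\emph{yields} a bound for $w_s$ in $L^2$, and hence for $w$ in $H^2$
(section \ref{time}).
\item[(c)] The smallness of $\|w\|_\infty^2/\mu$ follows by comparing $w$, in
$L^2$, with the solution of a linear elliptic equation (Lemma \ref{small}).
\end{enumerate}

Several ingredients are borrowed. The first $L^2$ and $H^1$ bounds, the
improvement of the $L^2$ bound for large $m$, and the idea of a reverse
Poincar\'e inequality come from \cite{JST}. Quadratic forms like the one in
Lemma \ref{reverse} were used by Ghidaglia \cite{Gh} for the linearized flow.
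Debussche and Odasso \cite{DO} used one for differences of solutions of the
stochastic NLS, already with $H^1$ bounds only. Obtaining regularity from a
difference estimate for time translates is a device from the theory of damped
wave equations; see Chueshov and Lasiecka \cite{CL}. Section \ref{form} follows
\cite{Form2,FJLT}. No estimate is quoted from these works; all are proved below.

Notation is fixed in section \ref{prelim} and the results are stated in section
\ref{statements}. Section \ref{apriori} contains the estimates that hold for all
values of the parameters, together with existence. The map $W$ is treated in
section \ref{mainresults}, the determining form in section \ref{form}, and
determining modes in section \ref{detmodes}.

\section{Preliminaries}\label{prelim}

All functions are complex valued and $L$-periodic in $x$. Given $\gamma>0$ and a
time independent $f\in L^2$, $f\ne0$, the NLS is
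\begin{equation}\label{NLS}
iu_s+u_{xx}+|u|^2u+i\gamma u=f .
\end{equation}
The trajectories on its global attractor $\A\subset H^2$ are its complete bounded
trajectories, that is, its solutions in
\[
Y=C_b(\R,H^2).
\]
We use nothing else about $\A$.

We regard $L^2$ as a real Hilbert space with product
$(\phi,\psi)=\operatorname{Re}\int_0^L\phi\bar\psi$ and norm $\|\cdot\|$, so that
$(i\phi,\phi)=0$. For $\kappa\ge1$ we use the weighted $H^1$ norm
\[
\|\phi\|_\kappa^2=\|\phi_x\|^2+\kappa^2\|\phi\|^2 .
\]
Thus $\|\cdot\|_1$ is the usual $H^1$ norm; the weight serves only to keep track
of constants. For a function of $s\in\R$ we write
\[
|w|_0=\sup_s\|w(s)\|,\qquad |w|_\kappa=\sup_s\|w(s)\|_\kappa,\qquad
|w|_\infty=\sup_s\|w(s)\|_{\infty}.
\]
Constants $c$ depend only on $L$ and may change from line to line. Agmon's
inequality and the product rule give
\begin{gather}
\|\phi\|_\infty^2\le c\|\phi\|\|\phi\|_\kappa\le c\kappa^{-1}\|\phi\|_\kappa^2,
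\label{agmon}\\
\|\phi\psi\|_\kappa\le\|\phi\|_\infty\|\psi\|_\kappa+\|\psi\|_\infty\|\phi\|_\kappa
\le c\kappa^{-1/2}\|\phi\|_\kappa\|\psi\|_\kappa. \label{product}
\end{gather}
Let $P_n$ be the orthogonal projection onto the modes $e^{2\pi ikx/L}$ with
$|k|\le n$, and let $P_\infty=I$. We abbreviate $P=P_m$, $Q=I-P$ and
$\lambda=2\pi(m+1)/L$. Then
\begin{equation}\label{poincare}
\|Q\phi\|\le\lambda^{-1}\|\phi_x\|,\qquad \|P\phi_x\|\le\lambda\|\phi\|.
\end{equation}
Finally, Gronwall's lemma with initial time tending to $-\infty$ shows that, for
a bounded $C^1$ function $\varphi$ on $\R$ and constants $\beta>0$ and $b$,
\begin{equation}\label{gronwall}
\varphi'+\beta\varphi\le b\quad\text{implies}\quad\varphi\le b/\beta .
\end{equation}

\section{The Statements Of The Main Results}\label{statements}

Let $X=C_b^1(\R,PH^2)$, with norm $|v|_X=|v|_0+|v_s|_0$, and let
$B_\rho=\{v\in X:|v|_X\le\rho\}$. For $v\in X$ and $\mu\ge0$, the controlled
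equation is
\begin{equation}\label{main}
iw_s+w_{xx}+|w|^2w+i\gamma w=f-i\mu(Pw-v).
\end{equation}
Taking suprema over all trajectories $u$ on $\A$, put
\[
U=\sup|u|_\infty,\qquad T=\sup|u_s|_0,\qquad R_*=\sup\,(|u|_0+|u_s|_0).
\]
With $M_0=\|f\|/\gamma$ and $\kappa_0=1+\sqrt\gamma+M_0^2$, we will see in
section \ref{time} that
\begin{equation}\label{attractor}
U^2\le c\kappa_0M_0^2,\qquad
T\le c\bigl(\kappa_0^2M_0+\gamma^{-2}\kappa_0^4M_0^5\bigr),\qquad
R_*\le M_0+T .
\end{equation}
We begin with the determining modes, \cite[Theorem 3.1]{JST}.

\begin{theorem}\label{modes}
There is a constant $c$ such that, if
$\lambda\ge c\bigl(U+(UT/\gamma)^{2/3}\bigr)$, then any two trajectories
$u,\tilde u$ on $\A$ with $Pu=P\tilde u$ on $\R$ coincide.
\end{theorem}

\begin{remark}
By \eqref{attractor}, the number of modes required is $O(\|f\|^{10})$ as
$\|f\|\to\infty$ and $O(\gamma^{-12})$ as $\gamma\to0$, as in \cite{JST}.
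\end{remark}

The main result is \cite[Theorem 3.3]{JST}, to which we add the conclusions of
\cite[Theorem 6.1]{JST}.

\begin{theorem}\label{mainthm}
For all $m\ge0$, $\mu\ge0$ and $v\in X$, equation \eqref{main} has a solution
$w\in Y$. Moreover, let $u^*$ be a steady state of \eqref{NLS}, and let
$R\ge R_*$ and $\rho\ge4R$. There is $C_0=C_0(L,\gamma,\|f\|,\rho)$ such that the
following hold whenever
\begin{equation}\label{large}
\mu\ge C_0\qquad\text{and}\qquad m\ge C_0\mu^3 .
\end{equation}
\begin{enumerate}
\item For $v\in B_\rho$ the solution $w\in Y$ is unique. We denote it by $W(v)$.
\item $W(Pu)=u$ for every trajectory $u$ on $\A$.
\item The map $PW:B_\rho\to X$ is Lipschitz.
\item The vector field of the determining form
\begin{equation}\label{detform}
\frac{dv}{dt}=F(v):=-|v-PW(v)|_0^2\,(v-Pu^*)
\end{equation}
is Lipschitz from $B_\rho$ to $X$. The ball
$\mathcal B=\{v\in X:|v-Pu^*|_X<3R\}$ lies in $B_\rho$, is forward invariant, and
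contains $Pu$ for every trajectory $u$ on $\A$. These $Pu$ are exactly the steady
states of \eqref{detform} in $B_\rho$, and each solution starting in $\mathcal B$
exists for all $t\ge0$ and converges to one of them.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{JST}, $R$ is a particular upper bound
$\mathcal R_0^0+\mathcal R'^{\,0}$ for $R_*$. The bound in \eqref{attractor} has
the same orders, $\|f\|^{13}$ and $\gamma^{-15}$.

As in \cite[Theorem 5.3]{JST}, one fixes the arbitrarily large radius $\rho$
first, then $\mu$, and then $m$. Uniqueness on all of $X$ with fixed parameters
is false in general. Indeed, let $f$ be constant, $\mu>0$, $\alpha=\gamma+\mu$
and $w=\sqrt\alpha\,e^{2i\alpha s}$. Then $w$ and $(1+i)w$ both solve
\eqref{main} for the $v\in X$ defined by $f+i\mu v=(i-1)\alpha w$.
\end{remark}

Existence is Proposition \ref{existence}, items (1)--(3) are contained in Theorem
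\ref{lipschitz}, and item (4) is proved in section \ref{form}.

\section{A Priori Estimates}\label{apriori}

In this section $m,\mu,\rho\ge0$ are arbitrary and $v\in B_\rho$. Put
\[
\alpha=\gamma+\mu,\qquad g=f+i\mu v,\qquad G=-w_{xx}-|w|^2w+g .
\]
For $m\le n\le\infty$ we consider solutions $w=P_nw\in Y$ of
\begin{equation}\label{galerkin}
w_s=-iP_nG-\gamma w-\mu Pw .
\end{equation}
This is \eqref{main} if $n=\infty$, and its Galerkin approximation otherwise.
Such solutions belong to $C_b(\R,H^2)\cap C_b^1(\R,L^2)$. Hence the functionals
below are bounded and $C^1$, and \eqref{gronwall} applies to them. None of the
bounds will depend on $n$.

\subsection{$L^2$ bound}
The product of \eqref{galerkin} with $2w$ gives
\[
\frac{d}{ds}\|w\|^2+2\gamma\|w\|^2+2\mu\|Pw\|^2=-2(if,w)+2\mu(v,Pw).
\]
By Young's inequality and \eqref{gronwall},
\begin{equation}\label{mass}
\frac{d}{ds}\|w\|^2+\gamma\|w\|^2\le\frac{\|f\|^2}{\gamma}+\mu\rho^2,
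\qquad |w|_0\le\frac{\|f\|}{\gamma}+\rho\sqrt{\frac\mu\gamma}.
\end{equation}
The remaining estimates are expressed through any number $M$ such that
\begin{equation}\label{M}
M\ge\max\{|w|_0,\ \rho,\ \|f\|/\gamma\},
\end{equation}
and the two quantities
\begin{equation}\label{kappa}
\kappa=\frac\alpha\gamma\bigl(1+\sqrt\gamma+M^2\bigr),\qquad
K=\kappa+\frac{\kappa^3M^4}{\gamma^2}.
\end{equation}
Note that $|g|_0\le\alpha M$ and $|g_s|_0\le\alpha M$, and that
\begin{equation}\label{kappaprop}
M^2\le\frac{\alpha M^2}{\gamma}\le\kappa,\qquad
\alpha\le\frac{\alpha(1+\alpha)}{\gamma}\le\kappa^2 .
\end{equation}

\subsection{$H^1$ bound}

\begin{lemma}\label{energy}
We have $|w|_\kappa\le c\kappa M$, $|w|_\infty^2\le c\kappa M^2$ and
$|w_s-iw_{xx}|_0\le c\kappa^2M$. Consequently
\begin{equation}\label{dual}
|(w_s,\phi)|\le c\kappa M\|\phi\|_\kappa\qquad\text{for all }\phi\in H^1 .
\end{equation}
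\end{lemma}

\begin{proof}
Let $E=\|w_x\|^2-\frac12\|w\|_{L^4}^4+2(g,w)$. Then $E'=2(G,w_s)+2(g_s,w)$. Since
$(G,iP_nG)=0$,
\begin{equation}\label{Eid}
E'+2\gamma(G,w)+2\mu(G,Pw)=2(g_s,w).
\end{equation}
By \eqref{agmon}, $\||w|^2w\|\le cM^2|w|_1$. Hence $E$ and $(G,w)$ both differ
from $\|w_x\|^2$ by at most
\[
D:=c\bigl(M^3|w|_1+\alpha M^2\bigr),
\]
and $(G,Pw)\ge\|Pw_x\|^2-D\ge-D$. Thus $E'+2\gamma E\le c\alpha(D+M^2)$. By
\eqref{gronwall} and \eqref{kappaprop},
\[
|w|_1^2\le c\,\frac\alpha\gamma\,(D+M^2)\le c\kappa M|w|_1+c\kappa^2M^2 .
\]
So $|w|_1\le c\kappa M$, which gives the first bound and, by \eqref{agmon}, the
second. From \eqref{galerkin} we get
$|w_s-iw_{xx}|_0\le c\kappa M^3+2\alpha M\le c\kappa^2M$. Finally,
$|(w_s,\phi)|\le\|w_x\|\|\phi_x\|+c\kappa^2M\|\phi\|$, which gives \eqref{dual}.
\end{proof}

\subsection{A reverse Poincar\'e inequality}
Let $w,\tilde w$ solve \eqref{galerkin}, with the same $n$, for
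$v,\tilde v\in B_\rho$, and let \eqref{M} hold for both. Put $\delta=w-\tilde w$
and $\eta=v-\tilde v$. Then $|w|^2w-|\tilde w|^2\tilde w=V\delta$, where
\[
V\phi=(|w|^2+|\tilde w|^2)\phi+w\tilde w\bar\phi .
\]
The real linear operators $V$ and $A=-\partial_x^2-V$ are symmetric with respect
to $(\cdot,\cdot)$, and
\begin{equation}\label{delta}
\delta_s=-iP_nA\delta-\gamma\delta-\mu P\delta+\mu\eta .
\end{equation}

\begin{lemma}\label{reverse}
We have $|\delta|_\kappa\le cK|\delta|_0+c\,\dfrac\mu\gamma\,(\lambda+\kappa)|\eta|_0$.
\end{lemma}

\begin{proof}
Let $\Phi=(A\delta,\delta)=\|\delta_x\|^2-(V\delta,\delta)$. By symmetry,
$\Phi'=2(A\delta,\delta_s)-(V_s\delta,\delta)$. Since
$(A\delta,iP_nA\delta)=0$, we obtain
\begin{equation}\label{Phiid}
\Phi'+2\gamma\Phi=-2\mu(A\delta,P\delta)+2\mu(A\delta,\eta)-(V_s\delta,\delta),
\end{equation}
where
\begin{equation}\label{Vs}
(V_s\delta,\delta)=\bigl(w_s,\,2w|\delta|^2+\overline{\tilde w}\delta^2\bigr)
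+\bigl(\tilde w_s,\,2\tilde w|\delta|^2+\bar w\delta^2\bigr).
\end{equation}
Lemma \ref{energy} gives $\|V\phi\|\le c\kappa M^2\|\phi\|$. So, by
\eqref{kappaprop},
\begin{gather*}
\|\delta\|_\kappa^2\le\Phi+c\kappa^2\|\delta\|^2,\qquad
(A\delta,\eta)\le c\|\delta\|_\kappa\|\eta\|_\kappa,\\
-\mu(A\delta,P\delta)\le\mu(V\delta,P\delta)\le c\gamma\kappa^2\|\delta\|^2 .
\end{gather*}
By \eqref{product} and Lemma \ref{energy}, each of the four cubic products in
\eqref{Vs} has $\|\cdot\|_\kappa$ norm at most
$c\kappa^{1/2}M\|\delta\|_\infty\|\delta\|_\kappa$. Hence \eqref{dual} and
\eqref{agmon} give
\[
|(V_s\delta,\delta)|\le c\kappa^{3/2}M^2\|\delta\|^{1/2}\|\delta\|_\kappa^{3/2}.
\]
The point is that the power of $\|\delta\|_\kappa$ is less than two. Applying
\eqref{gronwall} to \eqref{Phiid}, we find
\[
|\delta|_\kappa^2\le c\kappa^2|\delta|_0^2
+c\,\frac\mu\gamma\,|\delta|_\kappa|\eta|_\kappa
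+\frac c\gamma\,\kappa^{3/2}M^2|\delta|_0^{1/2}|\delta|_\kappa^{3/2}.
\]
Young's inequality yields
$|\delta|_\kappa\le cK|\delta|_0+c\mu\gamma^{-1}|\eta|_\kappa$, and
$|\eta|_\kappa\le(\lambda+\kappa)|\eta|_0$ by \eqref{poincare}.
\end{proof}

\subsection{Time derivative and $H^2$ bounds}\label{time}
For $\tau>0$, the translate $w(\cdot+\tau)$ solves \eqref{galerkin} for
$v(\cdot+\tau)\in B_\rho$. Thus Lemma \ref{reverse} applies to
$\delta=w(\cdot+\tau)-w$, with $|\eta|_0\le\rho\tau$. On the other hand, by
\eqref{dual},
\[
\|\delta(s)\|^2=\int_s^{s+\tau}\bigl(w_s(\sigma),\delta(s)\bigr)\,d\sigma
\le c\tau\kappa M|\delta|_\kappa .
\]
So $d=|\delta|_0/\tau$ satisfies
$d^2\le c\kappa M\bigl(Kd+\mu\gamma^{-1}(\lambda+\kappa)\rho\bigr)$. Solving for
$d$ and letting $\tau\to0$, we get
\begin{equation}\label{ws}
|w_s|_0\le c\kappa MK+c\bigl(\kappa M\mu\gamma^{-1}(\lambda+\kappa)\rho\bigr)^{1/2},
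\qquad |w_{xx}|_0\le|w_s|_0+c\kappa^2M ,
\end{equation}
where the second bound comes from Lemma \ref{energy}.

For a trajectory on $\A$ we take $n=\infty$, $\mu=\rho=0$ and $M=M_0$, as
\eqref{mass} permits. Then Lemma \ref{energy} and \eqref{ws} give
\eqref{attractor}.

\subsection{Passing to the limit}

\begin{proposition}\label{existence}
For every $v\in X$, equation \eqref{main} has a solution $w\in Y$.
\end{proposition}

\begin{proof}
Take $\rho=|v|_X$. For finite $n$, \eqref{galerkin} is an ordinary differential
equation. By the differential inequality in \eqref{mass}, its solution with
$w(-k)=0$ exists on $[-k,\infty)$ and is bounded independently of $k$; so,
therefore, is its derivative. Letting $k\to\infty$ along a subsequence, the
Arzel\`a--Ascoli theorem gives a bounded solution $w_n$ on $\R$.

By \eqref{mass} and \eqref{ws}, the sequence $w_n$ is bounded in
$Y\cap C_b^1(\R,L^2)$. It is equicontinuous in $H^1$ by interpolation, and
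$H^2\subset H^1$ is compact. So a subsequence converges in $H^1$, locally
uniformly in $s$. The limit $w$ solves \eqref{main} in the sense of
distributions, is bounded in $H^2$, and is Lipschitz from $\R$ to $L^2$.

It remains to check continuity in $H^2$. We have $w_s=iw_{xx}+h$, where
$h=i|w|^2w-ig-\gamma w-\mu Pw$ is Lipschitz from $\R$ to $L^2$. Hence
\[
\partial_s\bigl(e^{-is\partial_x^2}w_s\bigr)=e^{-is\partial_x^2}h_s\in L^\infty(\R,L^2).
\]
Thus $w_s$ is continuous in $L^2$, and so is $w_{xx}=-i(w_s-h)$.
\end{proof}

\section{Main Results}\label{mainresults}

In this section $n=\infty$ and $\mu\ge1$. Constants $C$ may depend on
$L,\gamma,\|f\|,\rho$, but not on $m$ or $\mu$. We will use the following fact
three times. If $y\in Y\cap C^1_b(\R,L^2)$ and $a(s,x)$ is real and bounded, then
\begin{equation}\label{damping}
y_s=i(y_{xx}+ay)-\alpha y+h\quad\text{implies}\quad\alpha|y|_0\le|h|_0 .
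\end{equation}
Indeed, $\frac{d}{ds}\|y\|^2+2\alpha\|y\|^2\le2|h|_0|y|_0$, and \eqref{gronwall}
applies.

\begin{lemma}\label{small}
Let $\lambda\ge\mu^3$ and $v\in B_\rho$. Then every solution $w\in Y$ of
\eqref{main} satisfies $|w|_0\le C$ and $|w|_\infty^2\le C\mu^{3/4}$.
\end{lemma}

\begin{proof}
By \eqref{mass}, Lemma \ref{energy} applies with $M=C\mu^{1/2}$. It gives
$|w|_1\le C\mu^{5/2}$, so $|Qw|_0\le C\mu^{5/2}/\lambda\le C\mu^{-1/2}$. Write
\eqref{main} as
\[
w_s=i(w_{xx}+|w|^2w)-\alpha w-ig+\mu Qw .
\]
By \eqref{damping},
\begin{equation}\label{improved}
|w|_0\le|g|_0/\alpha+|Qw|_0\le C .
\end{equation}
We may therefore take $M=C$ in Lemma \ref{energy}, and so $|w|_1\le C\mu$ and
$|w|_\infty\le C\mu^{1/2}$.

Now define $z\in C_b^1(\R,H^2)$ by $\alpha z-iz_{xx}=-ig$. The symbol
$\alpha+i\xi^2$ has modulus at least $\alpha$, and at least $\sqrt\alpha\,|\xi|$.
Since $|g|_0+|g_s|_0\le C\alpha$, we get
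\[
|z|_0+|z_s|_0\le C,\qquad |z|_1\le C\mu^{1/2},\qquad |z|_\infty\le C\mu^{1/4},
\]
the last by \eqref{agmon}. The large force $g$ drops out of the equation for
$y=w-z$:
\[
y_s=i(y_{xx}+|w|^2y)-\alpha y+\bigl(i|w|^2z-z_s+\mu Qw\bigr).
\]
By \eqref{damping},
\[
\alpha|y|_0\le|w|_\infty|z|_\infty|w|_0+|z_s|_0+\mu|Qw|_0\le C\mu^{3/4}.
\]
Hence $|y|_\infty^2\le c|y|_0|y|_1\le C\mu^{-1/4}\mu$, and the lemma follows from
$w=y+z$.
\end{proof}

\begin{theorem}\label{lipschitz}
If \eqref{large} holds with $C_0$ large enough, then for each $v\in B_\rho$
equation \eqref{main} has exactly one solution $W(v)\in Y$, and $PW:B_\rho\to X$
is Lipschitz. If $\rho\ge R_*$, then $W(Pu)=u$ for every trajectory $u$ on $\A$.
\end{theorem}

\begin{proof}
Let $w,\tilde w\in Y$ be solutions for $v,\tilde v\in B_\rho$. For large $C_0$,
Lemma \ref{small} gives
\begin{equation}\label{needed}
|w|_0,\ |\tilde w|_0\le C,\qquad |w|_\infty^2,\ |\tilde w|_\infty^2\le\alpha/2 .
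\end{equation}
Equation \eqref{delta} has the form \eqref{damping}, with $a=|w|^2+|\tilde w|^2$
and $h=iw\tilde w\bar\delta+\mu Q\delta+\mu\eta$. Thus
$\alpha|\delta|_0\le\frac\alpha2|\delta|_0+\mu|Q\delta|_0+\mu|\eta|_0$. We take
$M=C$, so that $\kappa\le C\mu$ and $K\le C\mu^3$. By \eqref{poincare} and Lemma
\ref{reverse},
\[
|\delta|_0\le2|Q\delta|_0+2|\eta|_0\le\frac{C\mu^3}{\lambda}|\delta|_0+C\mu|\eta|_0 .
\]
For large $C_0$ we have $C\mu^3/\lambda\le\frac12$, and therefore
\[
|\delta|_0\le C\mu|\eta|_0 .
\]
Taking $\eta=0$ proves uniqueness. Applying $P$ to \eqref{delta} and using
\eqref{needed}, we get
$|P\delta_s|_0\le(\lambda^2+3\alpha)|\delta|_0+\mu|\eta|_0$. Hence
\[
|PW(v)-PW(\tilde v)|_X\le C\mu\lambda^2|v-\tilde v|_0 .
\]
Finally, a trajectory $u$ on $\A$ solves \eqref{main} with $v=Pu\in B_{R_*}$, so
$W(Pu)=u$ by uniqueness.
\end{proof}

\begin{remark}
We have not optimized $C_0$ or the Lipschitz constant. In \cite{JST} the
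parameters have the orders $\mu\gtrsim\rho^4$ and $m\gtrsim\mu^4$. Although this
is not needed for Theorem \ref{mainthm}, we check that \eqref{needed}, and with
it all the conclusions, also holds in that range.

Let $M=1+\rho+\|f\|/\gamma$ and $\lambda\ge C_1\mu^4$, with
$C_1=C_1(L,\gamma,\|f\|,\rho)$ large. Then $|Qw|_0\le1$, and so $|w|_0\le M$ by
\eqref{improved}. Lemma \ref{energy} and \eqref{ws} give $|Qw|_0\le C\mu/\lambda$
and $|w_s|_0\le C(\mu^4+\mu\sqrt\lambda)$. Hence, by \eqref{galerkin},
$(G,Qw)=(iw_s,Qw)\le\mu$. Now \eqref{Eid} yields
$E'+2\alpha(G,w)\le2\mu^2+2\alpha M^2$, so that
$|w|_1^2\le c(M^3|w|_1+\alpha M^2)$. Thus
$|w|_\infty^2\le cM^2(M^2+\sqrt\alpha)$, which is at most $\alpha/2$ once
$\mu\ge cM^4$ with $c$ large.
\end{remark}

\section{The determining form}\label{form}

\begin{proof}[Proof of Theorem \ref{mainthm}, item (4)]
By Theorem \ref{lipschitz}, $v\mapsto|v-PW(v)|_0$ is Lipschitz, and hence
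bounded, on $B_\rho$. The same is then true of its square $\Theta(v)$ and of
$F(v)=-\Theta(v)(v-Pu^*)$. In particular, solutions of \eqref{detform} in
$B_\rho$ are unique. Every trajectory $u$ on $\A$, including $u^*$, has
$|Pu|_X\le R$, and $R>0$ because $f\ne0$. Hence
$Pu\in\mathcal B\subset B_\rho$.

For $v_0\in\mathcal B$ put $v_\theta=Pu^*+(1-\theta)(v_0-Pu^*)$, and consider
\[
\theta'=(1-\theta)\,\Theta(v_\theta),\qquad\theta(0)=0 .
\]
The right-hand side is Lipschitz and nonnegative on $[0,1]$, and it vanishes at
$1$. So $\theta(t)$ exists for all $t\ge0$, stays in $[0,1]$, and converges
monotonically to a zero of the right-hand side. Thus $v_{\theta(t)}$ is the
solution of \eqref{detform} starting at $v_0$. It remains in $\mathcal B$ and
converges to a zero of $F$.

If $F(v)=0$, then $v=Pu^*$ or $v=PW(v)$. In the second case the feedback term in
\eqref{main} vanishes, so $W(v)\in Y$ solves \eqref{NLS} and is a trajectory on
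$\A$. In both cases $v=Pu$ for a trajectory $u$ on $\A$. Conversely, $F(Pu)=0$ by
item (2).
\end{proof}

\section{The determining modes property}\label{detmodes}

\begin{proof}[Proof of Theorem \ref{modes}]
Let $\delta=u-\tilde u$. Since $\delta=Q\delta$, we have
$\|\delta\|\le\lambda^{-1}\|\delta_x\|$ and
$\|\delta\|_\infty^2\le c\|\delta\|\|\delta_x\|$. The identities \eqref{Phiid}
and \eqref{Vs}, with $\mu=0$, give
\[
\Phi'+2\gamma\Phi\le6UT\|\delta\|_\infty\|\delta\|\le cUT\lambda^{-3/2}|\delta_x|_0^2 .
\]
Also $\|\delta_x\|^2\le\Phi+3U^2\|\delta\|^2$. By \eqref{gronwall},
\[
|\delta_x|_0^2\le\Bigl(\frac{3U^2}{\lambda^2}+\frac{cUT}{\gamma\lambda^{3/2}}\Bigr)|\delta_x|_0^2 .
\]
If the constant in the hypothesis is large enough, the factor in parentheses is
less than $1$. Then $\delta_x=0$, and so $\delta=0$.
\end{proof}

\end{document}
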